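\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\theoremstyle{plain}
\newtheorem{mainthm}{\sc Theorem}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{corol}[theo]{\sc Corollary}
\newtheorem{lem}[theo]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem*{defi}{\sc Definition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
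\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator*{\av}{\mathbb{E}}

\title[Commutator Averages and Norm-One Units]{Commutator Averages and the
Characters of Norm-One Units of Local Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Division algebras, character degrees, commutators, representation zeta function}

\begin{document}
\begin{abstract}
Let $D$ be a division algebra of prime degree $\ell$ over a local field of
residual characteristic $p\ne\ell$. We give a short proof of Shechter's
theorems on the representation zeta function, the character degrees and the
monomiality of $\SL_1(D)$. The degrees are obtained without constructing the
characters, by evaluating one average over commutators in two ways. The proof
also covers the case $p=2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

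\section{Introduction}

Let $K$ be a non-archimedean local field whose residue field has
characteristic $p$ and order $q$. Let $D$ be a central division $K$-algebra of
dimension $\ell^2$, where $\ell\ne p$ is a prime. These hypotheses are in
force throughout. We are concerned with the kernel $G=\SL_1(D)$ of the reduced
norm $\Nrd\colon D^\times\to K^\times$, and with the set $\irr(G)$ of
continuous irreducible complex characters of this profinite group. Their
degrees are recorded by the representation zeta function
\[\zeta_G(s)=\sum_{\chi\in\irr(G)}\chi(1)^{-s}.\]

For $K$ of characteristic zero, Larsen and Lubotzky \cite{LL} proved that this
series has abscissa of convergence $2/\ell$. Avni, Klopsch, Onn and Voll
\cite[Theorem~1.3]{AKOV} evaluated it for quaternion algebras over $p$-adic
fields of small ramification, using the orbit method. Shechter \cite{Sh}
evaluated it for all $\ell$ and all odd $p\neq\ell$, in any characteristic, by
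constructing every irreducible character of $G$.

One may also reach $\irr(G)$ by restriction from $D^\times$, whose
representations have long been understood; see Corwin and Howe \cite{CH} for
their characters, and Corwin, Moy and Sally \cite{CMS} for their degrees.
Henniart and Vign\'eras \cite{HV} have recently treated the quaternion case in
this way, for all $p$ and over any algebraically closed coefficient field,
using the explicit construction for $D^\times$ and the Langlands
correspondence. The purpose of this article is to show that the degrees can be
found directly from Schur's orthogonality relations and a calculation in the
residue field of $D$.

\subsection{Statement of Main Results}
Put
\[N=\frac{q^\ell-1}{q-1},\qquad \iota=\gcd(\ell,q-1).\]
For odd $p$, the following are the three main theorems of \cite{Sh}.

\begin{mainthm}\label{theo:zeta}
For $\mathrm{Re}(s)>2/\ell$,
\[\zeta_{\SL_1(D)}(s)=
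\frac{N\bigl(1-q^{-\binom{\ell}{2}s}\bigr)
+(N/\iota)^{-s}\,\iota^2(q-1)\sum_{i=0}^{\ell-2}q^{i(1-\frac{\ell-1}{2}s)}}
{1-q^{(\ell-1)-\binom{\ell}{2}s}}.\]
\end{mainthm}

This formula comes from a count of characters by level. Let $\PP$ be the
maximal ideal of the valuation ring $\OO$ of $D$. For $j\ge1$ put
$U^j=1+\PP^j$ and $G^j=G\cap U^j$. The \emph{level} of a character of $G$, or
of $G^1$, is the least $m\ge0$ for which its kernel contains $G^{m+1}$.

\begin{mainthm}\label{theo:level}
The group $\SL_1(D)$ has exactly $a_m$ irreducible characters of level $m$,
each of degree $d_m$, where $a_0=N$, $d_0=1$ and, for $m\ge1$,
\begin{align*}
a_m&=\iota^2(q-1)\,q^{m-\ceil{m/\ell}},
&d_m&=(N/\iota)\,q^{(\ell-1)(m-1)/2}&&\text{if }\ell\nmid m,\\
a_m&=N(q^{\ell-1}-1)\,q^{(\ell-1)(m/\ell-1)},
&d_m&=q^{(\ell-1)m/2}&&\text{if }\ell\mid m.
\end{align*}
\end{mainthm}

\begin{mainthm}\label{theo:monomial}
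If $\ell$ is odd, then every irreducible character of $\SL_1(D)$ is monomial,
that is, induced from a linear character of an open subgroup.
\end{mainthm}

\subsection{Methods and Organization}

\subsubsection{Averaging over Commutators}
A classical identity of Frobenius says that the average of an irreducible
character $\varphi$ of a finite group over all commutators
$(a,b)=aba^{-1}b^{-1}$ is $1/\varphi(1)$. We apply a twisted form of it to a
character $\varphi$ of $G^1$ of level $m$, extended to $U^1$. The variable $b$
runs over $U^1$, but $a$ runs over a coset $\gamma U^1$ in $D^\times$, chosen
to match the restriction of $\varphi$ to $U^m$.

The advantage of this coset is that its elements all have centralizers with
the same leading terms. If the leading term of $b$ is among them, it can be
removed without changing $(a,b)$. If it is not, the average over $a$ vanishes.
So $b$ can be pushed down the filtration, at a known cost in each step, until
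it lies in $U^m$, where the average is $\varphi(1)$. Comparing the two answers
gives $\varphi(1)^2$.

\subsubsection{Relation to Earlier Work}
The argument in \cite{Sh} requires the stabilizers and orbit sizes for
conjugation on the quotients $D/\PP^n$, a Lie correspondence given by truncated
exponentials, and Heisenberg lifts with their radicals. It then constructs the
characters in four separate cases. The recursion just described
(Proposition~\ref{propo:recursion}) replaces these steps, and the parity of
the level plays no part in it. It does not produce the explicit inducing data
which \cite{Sh} provides at every level; the three theorems do not need them.

Several ingredients are borrowed. The use of $\ell$-th roots in
Lemma~\ref{lem:structure} and the count by sums of squares in
Section~\ref{section:zeta} are taken from \cite{Sh}, where the subgroup $J$ of
Section~\ref{subsect:monomial} also appears. Minimal elements, and the
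description of characters of $U^m/U^{m+1}$ by elements of $D$, are standard in
the theory of cuspidal representations; compare Carayol \cite{Ca}.
Lemma~\ref{lem:fixed} is a first-order case of Koch's centralizer formula
(see \cite[Proposition~3.1]{Sh}). The idea that a character is easiest to
study on very regular elements is due to Henniart \cite{He}; see also
\cite{BW}. Our contribution is to combine this idea with Frobenius's identity,
a combination we have not seen used to compute these degrees.

\begin{rem}
It is suggested in \cite[Remark~1.1]{Sh} that the hypothesis $p\ne2$ may be
unnecessary. Our proof confirms this, as it uses only $p\ne\ell$.
\end{rem}

\subsubsection{Organization}
Section~\ref{section:prelim} contains all calculations in $D$, and
Section~\ref{section:averages} the averaging argument. In
Section~\ref{section:characters} we pass from $G^1$ to $G$, obtaining the
degrees and Theorem~\ref{theo:monomial}. The characters are counted in
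Section~\ref{section:zeta}. The only results we quote are the textbook facts
listed at the beginning of Sections~\ref{section:prelim}
and~\ref{section:characters}.

\subsection{Notation}
We write $\oo$ for the valuation ring of $K$, $\pp=\pi\oo$ for its maximal
ideal, and $\overline{u}$ for the class of $u\in\OO$ modulo $\PP$. All
characters are continuous. An element $a$ \emph{fixes} a character $\varphi$
of a group normalized by $a$ if $\varphi(aba^{-1})=\varphi(b)$ for all $b$.
The symbol $\av$ denotes the average over a compact group, or over a coset of
one, for the invariant measure of mass~$1$. Only locally constant functions
are averaged, so all averages are finite sums.

\section{Preliminaries}\label{section:prelim}

\subsection{The Congruence Filtration}
We use the following facts on local division algebras
(see \cite[Chapter~17]{Pi}). The map $v=\mathrm{val}_K\circ\Nrd$ is a
valuation on $D$, with $v(D^\times)=\dbZ$ and $v(\pi)=\ell$. The residue field
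$\OO/\PP$ is $\dbF_{q^\ell}$, and there is a generator $\sigma$ of its Galois
group over $\dbF_q$ such that
\begin{equation}\label{equa:sigma}
\overline{xux^{-1}}=\sigma^{v(x)}(\overline u)\qquad(x\in D^\times,\ u\in\OO).
\end{equation}
The reduced norm agrees with the field norm on each maximal subfield of $D$,
and on $\OO$ it reduces to the norm of $\dbF_{q^\ell}/\dbF_q$.

The map $1+x\mapsto x$ identifies $U^j/U^{j+1}$ with $\PP^j/\PP^{j+1}$, which
has order $q^\ell$. For $z\in\PP^i$ and $x\in\PP^j$, with $i,j\ge1$, we have
$(1+z,1+x)=1+(zx-xz)(1+z)^{-1}(1+x)^{-1}$, whence
\begin{equation}\label{equa:commutator}
(1+z,1+x)\equiv 1+zx-xz\pmod{\PP^{i+j+1}}.
\end{equation}
In particular $(U^i,U^j)\subseteq U^{i+j}$.

\begin{lem}\label{lem:structure}\leavevmode
\begin{enumerate}
\item For $j\ge1$ we have $U^j=G^j\times(K\cap U^j)$. The index
$\abs{G^j:G^{j+1}}$ is $q^{\ell-1}$ if $\ell\mid j$, and $q^\ell$ otherwise.
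\item The group $G/G^1$ is cyclic of order $N$. The elements $g\in G$ with
$\overline g\in\dbF_q$ form the subgroup $Z\times G^1$, where $Z=G\cap K$ has
order $\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The reduced norm of $u\in U^j$ is a product of conjugates of $u$ in an
algebraic closure of $K$, each as close to $1$ as $u$ is. Thus $\Nrd$ maps
$U^j$ into the central pro-$p$ subgroup $K\cap U^j=1+\pp^{\ceil{j/\ell}}$. On
this subgroup it is the $\ell$-th power map, which is bijective. This gives
the decomposition, and the indices follow.

(2) If $\overline u$ has norm $1$, then $\Nrd(u)=\xi^\ell$ with
$\xi\in1+\pp$, and $\xi^{-1}u\in G$. So reduction identifies $G/G^1$ with the
norm-one subgroup of $\dbF_{q^\ell}^\times$, which is cyclic of order $N$. It
meets $\dbF_q$ in the group of $\ell$-th roots of unity, of order $\iota$,
onto which $Z$ maps bijectively by Hensel's lemma.
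\end{proof}

\subsection{Minimal Elements}

\begin{defi}
An element $a\in D^\times$ is \emph{minimal ramified} if $\ell\nmid v(a)$. It
is \emph{minimal unramified} if $a\in K^\times u$ for some $u\in\OO^\times$
with $\overline u\notin\dbF_q$. For a minimal element $a$ of either kind, and
$j\ge1$, put
\[R^j(a)=\{b\in U^j\mid (a,b)\in U^{j+1}\}.\]
\end{defi}

Both kinds of minimality, and the groups $R^j(a)$, depend only on the coset
$aU^1$. For $x\in\PP^j$, we have $1+x\in R^j(a)$ if and only if $a$ fixes the
class of $x$ in $\PP^j/\PP^{j+1}$ under conjugation.

\begin{lem}\label{lem:fixed}
If $a$ is minimal and $j\geq1$, then $R^j(a)=U^{j+1}\,(K(a)\cap U^j)$ and
\[\abs{U^j:R^j(a)}=\begin{cases}
q^{\ell-1}&\text{if $a$ is ramified},\\
q^\ell&\text{if $a$ is unramified and $\ell\nmid j$},\\
1&\text{if $a$ is unramified and $\ell\mid j$}.
\end{cases}\]
\end{lem}
\begin{proof}
We find the classes of $\PP^j/\PP^{j+1}$ fixed by $a$, and check that they
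have representatives in $K(a)$.

If $a$ is ramified, some product $e$ of powers of $a$ and $\pi$ has valuation
$j$. By \eqref{equa:sigma}, the class of $ue$, with $u\in\OO$, is fixed
exactly when $\sigma^{v(a)}(\overline u)=\overline u$, that is, when
$\overline u\in\dbF_q$. These $q$ classes are represented in
$\oo e\subseteq K(a)$.

If $a$ is unramified, we may assume it is a unit. Then
$\dbF_q[\overline a]=\dbF_{q^\ell}$, since $\ell$ is prime. The class of an
element $x$ of valuation $j$ is fixed exactly when
$\overline{xax^{-1}}=\overline a$, which by \eqref{equa:sigma} means
$\ell\mid j$. In that case every class is represented in
$\pi^{j/\ell}\oo[a]$.
\end{proof}

\begin{corol}\label{corol:trivial}
Let $a$ be minimal unramified and let $r\ge1$. A linear character $\lambda$ of
$U^r$ which is fixed by $a$ and trivial on $K(a)\cap U^r$ is trivial.
\end{corol}
\begin{proof}
We show by descending induction that $\lambda$ is trivial on $U^j$ for all
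$j\ge r$; this holds for large $j$ by continuity. Suppose $\lambda$ is trivial
on $U^{j+1}$. If $\ell\mid j$, then $U^j=U^{j+1}(K(a)\cap U^j)$ and we are
done. If $\ell\nmid j$, the endomorphism $b\mapsto(a,b)$ of $U^j/U^{j+1}$ is
injective, hence surjective, and $\lambda((a,b))=1$ for all $b\in U^j$.
\end{proof}

\subsection{The Choice of a Coset}

\begin{lem}\label{lem:gamma}
Let $m\ge1$, and let $\theta$ be a non-trivial linear character of $U^m$ which
is trivial on $U^{m+1}$ and on $K\cap U^m$. There is a minimal element
$\gamma$ with the following properties.
\begin{enumerate}
\item Every element of $\gamma U^1$ fixes $\theta$.
\item If $1\le j<m$ and $b\in U^j\smallsetminus R^j(\gamma)$, then
$u\mapsto\theta((u,b))$ is a non-trivial linear character of $U^{m-j}$.
\item If $\ell\nmid m$, then $\gamma$ is ramified. If $\ell\mid m$, then
$\gamma$ is unramified, lies in $G$, and generates $G/G^1$.
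\end{enumerate}
\end{lem}
\begin{proof}
Choose a non-trivial character $\psi_0$ of $\dbF_q$, and put
$\psi(w)=\psi_0(\Tr\,\overline w)$ for $w\in\OO$, where $\Tr$ is the trace of
$\dbF_{q^\ell}/\dbF_q$. By \eqref{equa:sigma}, $\psi$ is invariant under
conjugation by $D^\times$, so $\psi(wx)=\psi(xw)$ whenever $wx\in\OO$. As the
trace form is non-degenerate, there is $y\in D$ with $v(y)=-m$ and
\[\theta(1+x)=\psi(yx)\qquad(x\in\PP^m).\]
If $\ell\nmid m$, then $y$ is minimal ramified. If $\ell\mid m$, the
triviality of $\theta$ on $K\cap U^m$ says that the residue of the unit
$\pi^{m/\ell}y$ has trace zero. Since $\ell\neq p$, this residue is not in
$\dbF_q$, and $y$ is minimal unramified.

Both $y$ and $U^1$ fix $\theta$, so $y$ satisfies (1). For $b=1+x\in U^j$ and
$u=1+z\in U^{m-j}$, formula \eqref{equa:commutator} gives
\[\theta((u,b))=\psi(yzx-yxz)=\psi\bigl((xy-yx)z\bigr).\]
This is a character of $z\in\PP^{m-j}/\PP^{m-j+1}$. If $b\notin R^j(y)$, then
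$v(xy-yx)=j-m$, and the character is non-trivial. So $y$ satisfies (2).

If $\ell\nmid m$, take $\gamma=y$. If $\ell\mid m$, take any $\gamma\in G$
which generates $G/G^1$. Its residue has order $N>q-1$, so $\gamma$ is minimal
unramified. Lemma~\ref{lem:fixed} gives $R^m(\gamma)=U^m$ and
$R^j(\gamma)=R^j(y)$ for all $j$, and these imply (1) and (2) respectively.
\end{proof}

\section{Averages over Commutators}\label{section:averages}

In this section we determine the degree of a character $\varphi\in\irr(G^1)$
of level $m\ge1$. Extend $\varphi$ to $U^1=G^1\times(1+\pp)$ by letting the
second factor act trivially, and let $\rho$ be a representation of $U^1$
affording it. By Lemma~\ref{lem:structure}(1), $\rho$ is trivial on $U^{m+1}$.
As $U^m$ is central in $U^1$ modulo $U^{m+1}$, it acts by a linear character
$\theta$, to which Lemma~\ref{lem:gamma} applies. Take $\gamma$ as in that
lemma, write $R^j=R^j(\gamma)$, and define
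\[A_j=\av_{a\in\gamma U^1}\ \av_{b\in U^j}\ \varphi((a,b))\qquad(1\le j\le m).\]
This makes sense because $U^j$ is normal in $D^\times$.

\begin{propo}\label{propo:recursion}
We have $A_m=\varphi(1)$, and $A_j=A_{j+1}/\abs{U^j:R^j}$ for $1\le j<m$. In
particular, no $A_j$ is zero.
\end{propo}

\begin{propo}\label{propo:degree}
The element $\gamma$ fixes $\varphi$, and
\[\varphi(1)^2=\prod_{j=1}^{m-1}\abs{U^j:R^j}=\begin{cases}
q^{(\ell-1)(m-1)}&\text{if }\ell\nmid m,\\
q^{(\ell-1)m}&\text{if }\ell\mid m.\end{cases}\]
\end{propo}

\begin{proof}[Proof of Proposition~\ref{propo:recursion}]
Every $a\in\gamma U^1$ fixes $\theta$, so $\rho((a,b))$ is the identity for
$b\in U^m$. Thus $A_m=\varphi(1)$.

Let $j<m$. First fix $b\in U^j\smallsetminus R^j$. For $a\in\gamma U^1$ and
$u\in U^{m-j}$ we have $(au,b)=a(u,b)a^{-1}\cdot(a,b)$ with $(u,b)\in U^m$,
and therefore
\[\varphi((au,b))=\theta((u,b))\,\varphi((a,b)).\]
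By Lemma~\ref{lem:gamma}(2) we can choose $u$ with $\theta((u,b))\ne1$. Since
$a\mapsto au$ permutes $\gamma U^1$, the average of $\varphi((a,b))$ over $a$
is zero. Hence only the elements $b\in R^j$ contribute to $A_j$:
\[A_j=\frac1{\abs{U^j:R^j}}\ \av_{a\in\gamma U^1}\ \av_{b\in R^j}\
\varphi((a,b)).\]
Now fix $a$. We have $R^j=R^j(a)$, so by Lemma~\ref{lem:fixed} this group is a
disjoint union of cosets $U^{j+1}t$ with $t\in K(a)$. Such a $t$ commutes with
$a$, so $(a,bt)=(a,b)$ for all $b$. The inner average may thus be taken over
$U^{j+1}$ in place of $R^j$, which proves the recursion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:degree}]
For $a\in\gamma U^1$, the operator $\av_{b\in U^1}\rho(aba^{-1})\rho(b)^{-1}$
intertwines $\rho$ with its conjugate by $a$. Since $A_1\ne0$, one of these
operators is non-zero. By Schur's lemma some element of $\gamma U^1$ fixes
$\varphi$, and hence so does $\gamma$.

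Choose an invertible operator $S$ with
$\rho(\gamma b\gamma^{-1})=S\rho(b)S^{-1}$ for all $b\in U^1$, and put
$S_u=S\rho(u)$. Schur's orthogonality relations say that, for all operators
$X$ and $Y$,
\[\av_{b\in U^1}\rho(b)X\rho(b)^{-1}=\frac{\tr(X)}{\varphi(1)}\,\mathrm{Id},
\qquad
\av_{u\in U^1}\tr(X\rho(u))\,\tr(\rho(u)^{-1}Y)=\frac{\tr(XY)}{\varphi(1)}.\]
Writing $a=\gamma u$ and applying them in turn, we get
\[A_1=\av_{u}\av_{b}\tr\bigl(S_u\,\rho(b)S_u^{-1}\rho(b)^{-1}\bigr)
=\av_u\frac{\tr(S_u)\,\tr(S_u^{-1})}{\varphi(1)}
=\frac{\tr(SS^{-1})}{\varphi(1)^2}=\frac1{\varphi(1)}.\]
On the other hand, $A_1=\varphi(1)/\prod_{j=1}^{m-1}\abs{U^j:R^j}$ by
Proposition~\ref{propo:recursion}. This proves the first equality. The second
follows from Lemmas~\ref{lem:fixed} and~\ref{lem:gamma}(3). If $\ell\nmid m$,
all $m-1$ factors equal $q^{\ell-1}$. If $\ell\mid m$, then $m-m/\ell$ of them
equal $q^\ell$ and the rest equal~$1$.
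\end{proof}

\section{Irreducible Characters of $\SL_1(D)$}\label{section:characters}

We need two facts about a finite group $\Gamma$; they will be applied to
finite quotients of $G$ and of its subgroups.
\begin{enumerate}
\item[(i)] Suppose $\Delta$ is normal in $\Gamma$ and $\Gamma/\Delta$ is
cyclic. Then any $\chi\in\irr(\Gamma)$ lying above $\varphi\in\irr(\Delta)$ is
induced from an extension of $\varphi$ to its stabilizer in $\Gamma$
\cite[6.11, 6.17 and 11.22]{Is}.
\item[(ii)] If $\Gamma$ is nilpotent, its irreducible characters are monomial
\cite[6.14]{Is}.
\end{enumerate}
The next result contains Theorem~\ref{theo:monomial} and the degrees in
Theorem~\ref{theo:level}.

\begin{theo}\label{theo:characters}
Let $\chi\in\irr(G)$ have level $m$.
\begin{enumerate}
\item The degree of $\chi$ is $d_m$.
\item If $\ell$ is odd, or if $m\not\equiv2\pmod4$, then $\chi$ is monomial.
\end{enumerate}
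\end{theo}

For $m=0$ this holds because $G/G^1$ is abelian. Suppose $m\ge1$, and let
$\varphi$ be an irreducible constituent of the restriction of $\chi$ to $G^1$.
All these constituents are conjugate under $G$, so $\varphi$ has level $m$. We
keep the notation of Section~\ref{section:averages}.

\subsection{Degrees}
If $\ell\mid m$, then $\gamma$ fixes $\varphi$ and generates $G/G^1$. By (i),
$\chi$ extends $\varphi$, and $\chi(1)=d_m$ by Proposition~\ref{propo:degree}.

If $\ell\nmid m$, the stabilizer of $\varphi$ in $G$ is $Z\times G^1$. Indeed,
any $g\in G$ outside this subgroup is minimal unramified, by
Lemma~\ref{lem:structure}(2), and $\theta$ is trivial on
$K(g)\cap U^m\subseteq R^m(g)=U^{m+1}$. By Corollary~\ref{corol:trivial}, $g$
does not fix $\theta$, so it does not fix $\varphi$. Thus (i) and
Proposition~\ref{propo:degree} give $\chi(1)=(N/\iota)\varphi(1)=d_m$.

\subsection{Monomiality}\label{subsect:monomial}
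If $\ell\nmid m$, we have just seen that $\chi$ is induced from $Z\times G^1$.
The finite continuous quotients of this group are nilpotent, since $G^1$ is a
pro-$p$ group. So $\chi$ is monomial by (ii).

Suppose $\ell\mid m$. We look for an open subgroup $J$ of index at most
$\chi(1)$ which stabilizes a line in a representation $V$ affording $\chi$.
If $J$ acts on this line by $\mu$, then $\chi$ occurs in $\ind_J^G\mu$ by
Frobenius reciprocity, and the two are equal by comparison of degrees.

Put $r=\lfloor m/2\rfloor+1$. As $U^r/U^{m+1}$ is abelian, $\varphi$ restricts
to $U^r$ as a sum of linear characters $\eta$. The average of
$\eta(aba^{-1})\eta(b)^{-1}$ over $b\in U^r$ is zero unless $a$ fixes $\eta$.
Since $A_r\ne0$, some $a\in\gamma U^1$ fixes one of these characters $\eta$.
After multiplication by a scalar in $1+\pp$, we may assume $a\in\gamma G^1$.

Let $T=G\cap K(a)$. For $t\in T$, the linear character
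$b\mapsto\eta(tbt^{-1})\eta(b)^{-1}$ of $U^r$ is fixed by $a$ and trivial on
$K(a)\cap U^r$, so it is trivial by Corollary~\ref{corol:trivial}. Hence $T$
preserves the non-zero subspace of $V$ on which $G^r$ acts by $\eta$. Being
abelian, $T$ has an eigenvector there, and so $J=TG^r$ stabilizes a line.

It remains to bound the index. Since $a\in T$ generates $G/G^1$, we have
\[\abs{G:J}=\prod_{1\le j\le m/2}\abs{TG^j:TG^{j+1}},\]
and each factor is at most $q^\ell$. If $\ell\mid j$, the factor is $1$: the
projection $U^1\to G^1$ multiplies each element by a scalar, so it turns
$U^j=U^{j+1}(K(a)\cap U^j)$ into $G^j\subseteq G^{j+1}T$. There are $m-m/\ell$
integers $0<j<m$ prime to $\ell$, and they are permuted by $j\mapsto m-j$.
This involution has a fixed point among them only if $\ell=2$ and
$m\equiv2\pmod4$. In all other cases exactly half of them are at most $m/2$,
and
\[\abs{G:J}\le q^{\ell(m-m/\ell)/2}=\chi(1).\]
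This completes the proof of Theorem~\ref{theo:characters}.\qed

\section{The Representation Zeta Function}\label{section:zeta}

\begin{proof}[Proof of Theorem~\ref{theo:level}]
Only the number of characters remains to be found. Those of level $0$ are the
$N$ characters of $G/G^1$. For $m\ge1$, the squares of the degrees of the
characters of level $m$ add up to $\abs{G:G^{m+1}}-\abs{G:G^m}$. By
Theorem~\ref{theo:characters} and Lemma~\ref{lem:structure}, their number is
\[\frac{\abs{G:G^m}\,\bigl(\abs{G^m:G^{m+1}}-1\bigr)}{d_m^2},
\qquad\text{where}\quad
\abs{G:G^m}=Nq^{\ell(m-1)-\ceil{m/\ell}+1}.\]
If $\ell\nmid m$, this is $\iota^2N^{-1}(q^\ell-1)\,q^{m-\ceil{m/\ell}}=a_m$.
If $\ell\mid m$, it is $N(q^{\ell-1}-1)\,q^{m-m/\ell-\ell+1}=a_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zeta}]
Put $X=q^{(\ell-1)-\binom\ell2s}$, so that $\abs X<1$ exactly when
$\mathrm{Re}(s)>2/\ell$. By Theorem~\ref{theo:level}, the levels $m=k\ell$
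with $k\ge0$ contribute
\[N+N(1-q^{1-\ell})\sum_{k\ge1}X^k
=\frac{N\bigl(1-q^{-\binom\ell2s}\bigr)}{1-X}\]
to $\zeta_G(s)$. Every other level is uniquely of the form $m=k\ell+i+1$ with
$k\ge0$ and $0\le i\le\ell-2$, and contributes
\[a_md_m^{-s}=(N/\iota)^{-s}\,\iota^2(q-1)\,q^{i(1-\frac{\ell-1}2s)}\,X^k.\]
Summation over $k$ and $i$ gives the stated formula.
\end{proof}

\end{document}
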